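\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,xcolor}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

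\title{Toric Promotion on Almost All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toric promotion with reflections and refractions is a combinatorial billiards system attached to a graph with two kinds of edges. Its orbit sizes have been computed for forests and for a few other special families. We describe them for almost all graphs. Let reflection edges appear with a fixed probability $p\in(0,1)$, and let refraction edges appear with probability $q$. We prove that there is a phase transition at $q=1/n$. Below it, and in particular for ordinary toric promotion, a typical orbit has size $\exp((1+o(1))F_p(n))$ for a deterministic function satisfying $n^c\leq F_p(n)\leq n^{1-c}$. Above it, a typical orbit has size of order $1/q$, with a Gamma limit law when $q\to0$. Both behaviors occur in the critical window. We also show that for almost every graph, every positive integer up to $e^{cn}$ divides the size of some orbit, so the order of toric promotion is doubly exponential. The lower bounds come from a construction of posets of bounded width on which Sch\"utzenberger's promotion runs a programmable binary counter.
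\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Toric Promotion}

Sch\"utzenberger's promotion operator is one of the central objects of dynamical algebraic combinatorics \cite{Stanley}. Defant \cite{Defant} introduced a cyclic analogue, \emph{toric promotion}, which acts on the labelings of a graph. Adams, Defant, and Striker \cite{ADS} recognized it as a discretization of a beam of light traveling among mirrors in a torus, and they extended it by allowing the beam to refract. We begin with their definition.

A \dfn{marked graph} is a simple graph $G$ in which each edge is declared to be a \dfn{reflection edge} or a \dfn{refraction edge}. Suppose $G$ has vertex set $V$ and $|V|=n\geq3$. A \dfn{state} is a triple $(\sigma,i,\epsilon)$ consisting of a bijection $\sigma\colon V\to\Z/n\Z$, an index $i\in\Z/n\Z$, and a sign $\epsilon$. Let $s_i$ be the transposition of $i$ and $i+1$. \dfn{Toric promotion with reflections and refractions} is the permutation of the set of states given by
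\[
\Theta(\sigma,i,\epsilon)=\begin{cases}
(s_i\circ\sigma,\,i+\epsilon,\,\epsilon)&\text{if }\{\sigma^{-1}(i),\sigma^{-1}(i+1)\}\text{ is not an edge};\\
(\sigma,\,i+\epsilon,\,\epsilon)&\text{if }\{\sigma^{-1}(i),\sigma^{-1}(i+1)\}\text{ is a reflection edge};\\
(s_i\circ\sigma,\,i-\epsilon,\,-\epsilon)&\text{if }\{\sigma^{-1}(i),\sigma^{-1}(i+1)\}\text{ is a refraction edge}.
\end{cases}
\]
We picture $n$ positions arranged clockwise on a cycle, with the vertex $v$ in position $\sigma(v)$. The \dfn{link} $i$ joins positions $i$ and $i+1$. A \dfn{stone} sits on link $i$, faces in direction $\epsilon$, and \dfn{inspects} the two vertices at the ends of that link. An orbit \dfn{winds} if the net displacement of the stone around the cycle during one period is nonzero.

When there are no refraction edges, ordinary toric promotion is the effect on $\sigma$ of one revolution of the stone. Its orbit through $\sigma$ is $n$ times smaller than the orbit of $\Theta$ through $(\sigma,1,1)$.

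We also need classical promotion. Let $w=w_1\cdots w_N$ be a word whose letters are distinct vertices. The toggle $\tau_i$ exchanges $w_i$ and $w_{i+1}$ unless they form a reflection edge, and $\Pro=\tau_{N-1}\circ\cdots\circ\tau_1$. This is promotion on the linear extensions of the poset obtained by directing each reflection edge from left to right in $w$. The \dfn{period} of $w$ is the size of its orbit under $\Pro$.

\subsection{Previous Work}

Defant \cite{Defant} found the orbit sizes of toric promotion on forests. Adams, Defant, and Striker \cite{ADS} found those of $\Theta$ on forests and on cycles with an even number of refraction edges. Seekamp \cite{Seekamp} treated complete graphs and certain bridge sums. In related directions, Defant, Madhukara, and Thomas \cite{DMT} varied the order of the toggles on a path, and Defant and Liu \cite{DL} studied the homology classes of the trajectories when all edges refract.

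These orbit formulas concern very special graphs, and the sizes they produce are bounded by a polynomial in $n$. The first problem posed in \cite[Section~7]{ADS} is to understand the orbits for other graphs. We address it for a typical graph, where the answer looks nothing like the known formulas.

\subsection{Typical Orbits}

Let $G(n,p,q)$ be the random marked graph on $n$ vertices in which each pair, independently, is a reflection edge with probability $p$, a refraction edge with probability $q$, and a non-edge otherwise. Thus, $G(n,\frac12,0)$ is a uniformly random graph, and $G(n,\frac13,\frac13)$ is a uniformly random marked graph. We write \dfn{w.h.p.} for ``with probability tending to $1$.''

To state the main theorem, consider the same random marked graph on the vertex set $\Z$. An integer $v$ is a \dfn{post} if every $u>v$ has a reflection neighbor in $[v,u)$ and every $u<v$ has a reflection neighbor in $(u,v]$. This has probability $\kappa^2$, where
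\[\kappa=\prod_{j\geq1}\left(1-(1-p)^j\right).\]
Condition on $0$ being a post, let $\ell$ be the next post, and let $X$ be the period of the word $0\,1\cdots\ell$. Let $\pi_m$ be the probability that $m$ divides $X$. With $\Lambda$ denoting the von Mangoldt function, define
\[F_p(n)=\sum_{m\geq2}\Lambda(m)\left(1-(1-\pi_m)^{\kappa^2n}\right).\]

\begin{theorem}\label{thm:typical}
Fix $p\in(0,1)$. There is a constant $c>0$ such that $n^c\leq F_p(n)\leq n^{1-c}$ for all large $n$. Let $q=q(n)\in[0,1-p]$, and let $\OO$ be the orbit of $\Theta$ containing a uniformly random state of $G(n,p,q)$.
\begin{enumerate}[\rm(a)]
\item If $nq\to0$, then $\log|\OO|/F_p(n)\to1$ in probability.
\item If $nq\to\lambda\in(0,\infty)$, then the probability that $\OO$ winds is bounded away from $0$ and $1$ for large $n$. Conditioned on winding, $\log|\OO|/F_p(n)\to1$ in probability. Conditioned on not winding, the random variables $|\OO|/n$ are tight.
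\item If $nq\to\infty$ and $q\to0$, then for every $x\geq0$,
\[\PP(|\OO|>4x/q)\to(1+x)e^{-x}.\]
\item If $q>0$ is fixed, then $|\OO|$ converges in distribution to a finite random variable. The probability that this variable exceeds $x$ is $O(x^{-\gamma})$ for some $\gamma=\gamma(p,q)>0$.
\end{enumerate}
\end{theorem}

Taking $p=\frac12$ and $q=0$ and applying Markov's inequality gives the following statement about Defant's original operator. It can be viewed as an analogue of the theorem of Erd\H{o}s and Tur\'an \cite{ET} on the order of a random permutation.

\begin{corollary}\label{cor:almost_all}
For all but a $o(1)$ fraction of the graphs on $n$ labeled vertices, all but a $o(1)$ fraction of the labelings lie in toric promotion orbits of size $\exp((1+o(1))F_{1/2}(n))$. In particular, these orbits have size between $\exp(n^c)$ and $\exp(n^{1-c})$ for an absolute constant $c>0$.
\end{corollary}

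For a uniformly random \emph{marked} graph, in contrast, part (d) shows that the size of a typical orbit does not grow with $n$ at all.

\subsection{Large Orbits}

Our second theorem concerns all orbits of a typical graph at once. It applies even when most states lie in short orbits.

\begin{theorem}\label{thm:large}
Fix $p>0$ and $q\geq0$ with $p+q<1$. There are constants $c,C>0$ such that $G(n,p,q)$ has the following properties w.h.p.
\begin{enumerate}[\rm(a)]
\item For every positive integer $m\leq e^{cn}$, some orbit of $\Theta$ has size divisible by $mn$.
\item Every orbit of $\Theta$ has size at most $e^{Cn\log\log n}$.
\end{enumerate}
Consequently, the order of $\Theta$ is $\exp(\exp(n^{1+o(1)}))$.
\end{theorem}

The lower bounds in \cref{thm:typical,thm:large} both rest on a deterministic result about classical promotion.

\begin{theorem}\label{thm:counter}
There is an absolute constant $C$ with the following property. For every $k\geq1$, there is a poset with at most $Ck$ elements, each incomparable to at most $C$ others, such that every positive integer $m\leq2^k$ divides the size of some promotion orbit of its linear extensions.
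\end{theorem}

It is essential that the size is linear in $k$. A prescribed pattern on $O(\log m)$ pairs has probability $m^{-O(1)}$, so the poset needed for $m$ occurs by chance in a random labeling whenever $m\leq n^c$.

We borrow two sets of ideas. Posts, and the decomposition of a random graph order \cite{BE} into independent pieces between them, are due to Alon, Bollob\'as, Brightwell, and Janson \cite{ABBJ}; see also \cite{BB,DFK,FKMR}. The logic gates in our counter come from the conservative logic of Fredkin and Toffoli \cite{FT}. Reversible circuits have been embedded in various other discrete dynamical systems; see, for example, \cite{DHHL,Eppstein}.

\subsection{Outline}

\cref{sec:arcs} gives an orbit formula for labelings that can be cut into independent arcs. In \cref{sec:counters}, we construct the counters and prove \cref{thm:counter}. \cref{sec:posts} studies posts and the function $F_p$. We prove \cref{thm:typical} in \cref{sec:typical} and \cref{thm:large} in \cref{sec:large}. \cref{sec:conclusion} describes what remains open.

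\section{Arcs and Walls}\label{sec:arcs}

A word of length at least $2$ is \dfn{anchored} if every letter except the first has a reflection neighbor to its left and every letter except the last has a reflection neighbor to its right. In an anchored word, the first two letters form a reflection edge, and so do the last two. Hence, exchanging two consecutive letters that do not form a reflection edge produces another anchored word with the same first and last letters.

Suppose that two or more positions cut the cycle into \dfn{arcs}, with consecutive arcs sharing an endpoint, and that the clockwise word of each arc is anchored. The map $\Theta$ never exchanges the ends of a reflection edge. It follows by induction that the endpoints of the arcs never move and that each arc keeps its set of vertices forever.

\begin{lemma}\label{lem:formula}
Let $\OO$ be the orbit of a state $(\sigma,i,\epsilon)$ whose cycle is cut into anchored arcs. Call an arc \dfn{exceptional} if it contains the link $i$ or if two of its vertices form a refraction edge. Let $K$ be the product of the factorials of the numbers of vertices in the exceptional arcs. Let $L$ be the least common multiple of the periods of the other arcs. There are integers $T$ and $d$ with $1\leq T\leq2nK$ and $|d|\leq2K$ such that
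\[|\OO|=\frac{TL}{\gcd(L,d)}.\]
Moreover, $d\neq0$ if and only if $\OO$ winds. In particular, $|\OO|=T$ if $\OO$ does not wind.
\end{lemma}

\begin{proof}
The stone passes through a non-exceptional arc without turning around. It applies $\Pro$ to the word of the arc when moving clockwise and $\Pro^{-1}$ when moving counterclockwise. Therefore, the data consisting of the words of the exceptional arcs and the position and direction of the stone evolve autonomously. These data take at most $2nK$ values, so they have a period $T\leq2nK$, which divides $|\OO|$.

Let $dn$ be the net displacement of the stone during $T$ steps. Then $|d|\leq 2K$, and $d\neq0$ exactly when $\OO$ winds. The stone starts and ends in an exceptional arc, so these $T$ steps apply $\Pro^d$ to each non-exceptional arc. The state therefore recurs after $jT$ steps if and only if $L$ divides $jd$.
\end{proof}

A \dfn{wall} is an anchored arc with four vertices whose two middle vertices form a refraction edge. The stone turns around whenever it inspects the middle link of a wall, so it never passes through one.

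We will also use time reversal. Let $\iota(\sigma,i,\epsilon)=(\sigma,i-\epsilon,-\epsilon)$. Checking the three cases in the definition of $\Theta$ gives
\begin{equation}\label{eq:reversal}
\iota\circ\Theta\circ\iota=\Theta^{-1}.
\end{equation}

\section{Clocks and Counters}\label{sec:counters}

In this section, all edges are reflection edges. Borrowing language from \cite{DK}, we call two letters \dfn{friends} if they are nonadjacent, so that a toggle exchanges them, and \dfn{strangers} otherwise. A \dfn{clock graph} is a graph whose vertices are partitioned into sets $\CC_1,\ldots,\CC_J$, called \dfn{clocks}, each of size at least $2$, such that letters in the same clock are friends and letters in distinct nonconsecutive clocks are strangers. A word is \dfn{sorted} if it has the form $W_1\cdots W_J$, where $W_j$ lists the letters of $\CC_j$.

\begin{proposition}\label{prop:counter}
There is an absolute constant $C$ with the following property. For every $k\geq1$, there is a clock graph with $J=4k-1$ clocks of size at most $C$ such that, for every positive integer $m\leq2^k$, some sorted word $w$ satisfies the following conditions.
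\begin{enumerate}[\rm(i)]
\item The period of $w$ is divisible by $m$.
\item As promotion is iterated on $w$, every pair inspected by a toggle lies in one clock or in two consecutive clocks.
\item Every word in the orbit of $w$ begins with a letter of $\CC_1$ and ends with a letter of $\CC_J$.
\end{enumerate}
\end{proposition}

All sorted words of a clock graph induce the same poset, so \cref{prop:counter} implies \cref{thm:counter}. By (ii), the orbit of $w$ depends only on the $O(k)$ pairs in equal or consecutive clocks. We call these the \dfn{prescribed} pairs.

\subsection{Collisions}

Let $(a,b)$ and $(c,d)$ be ordered pairs of letters from two consecutive clocks.
\begin{itemize}
\item The pairs \dfn{miss} if $a,c$ are strangers and $b,d$ are strangers.
\item The pairs \dfn{collide} if $a,c$ are friends, $a,d$ are strangers, and $b,c$ are strangers.
\end{itemize}
Both notions are symmetric in the two pairs. A \dfn{tick} is the following operation on a sorted word $W_1\cdots W_J$. Remove the first two letters of each $W_j$ to form its \dfn{active pair}. For $j=1,\ldots,J-1$ in turn, compare the current active pairs of $\CC_j$ and $\CC_{j+1}$, and reverse both if they collide. Finally, append each active pair to the end of its own word.

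\begin{lemma}\label{lem:tick}
If every comparison in a tick is a miss or a collision, then the tick sends $w$ to $\Pro^2(w)$. In this case, the toggles in $\Pro^2$ inspect only prescribed pairs, and $\Pro(w)$ begins in $\CC_1$ and ends in $\CC_J$.
\end{lemma}

\begin{proof}
Let $w$ have length $N$. Toggles with nonconsecutive indices commute, so we may apply the toggles of $\Pro^2$ in the chronological order
\[\tau_1,\quad(\tau_2,\tau_1),\quad(\tau_3,\tau_2),\quad\ldots,\quad(\tau_{N-1},\tau_{N-2}),\quad\tau_{N-1}\]
without changing the pairs they inspect. The initial $\tau_1$ rewrites the active pair $(a,b)$ of $\CC_1$ as $ba$. Each bracket then acts on these two traveling letters and the next letter $u$. If $u$ is in the same clock, the effect is $bau\mapsto uba$.

When $ba$ reaches the active pair $(c,d)$ of the next clock, the next four toggles act as follows:
\begin{align*}
\text{miss:}&\qquad bacd\mapsto bacd\mapsto abcd\mapsto abdc\mapsto abdc;\\
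\text{collision:}&\qquad bacd\mapsto bcad\mapsto bcad\mapsto bcad\mapsto bacd.
\end{align*}
In both cases, the first two letters are the updated active pair of the old clock, which is left behind. The last two letters are the updated active pair of the new clock, written backward, and they travel on. The final $\tau_{N-1}$ writes the last active pair forward again.

The first letter of $\Pro(w)$ is the first letter after the initial $\tau_1$, and its last letter is the last letter just before the final $\tau_{N-1}$. These lie in $\CC_1$ and $\CC_J$, respectively.
\end{proof}

We regard a clock of size $\mu$ as a set of \dfn{slots} indexed by $\Z/\mu\Z$. Just before tick $t$, its word lists the contents of slots $2t,2t+1,\ldots,2t+\mu-1$. In this description, tick $t$ can only exchange the contents of the active slots $2t$ and $2t+1$.

\subsection{Gates}

Consider three letters $1,2,3$, initially in the order $123$. For a letter $u$ and a position $h\in\{1,2\}$, we define two instructions.
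\begin{itemize}
\item $\Out(u,h)$: if $u$ is in position $h$, exchange the letters in positions $h$ and $h+1$ and emit the bit $1$. Otherwise, emit $0$.
\item $\In(u,h)$: receive a bit, and exchange the letters in positions $h$ and $h+1$ if the bit is $1$. Receiving $1$ is \dfn{legal} if $u$ is in position $h$. Receiving $0$ is \dfn{legal} if $u$ is not in position $h+1$.
\end{itemize}
For a bit $c$, write $\bar c=1-c$. We use three types of \dfn{gates}: the identity, the \dfn{switch} $(c,x)\mapsto(cx,c,\bar cx)$, and the \dfn{inverse switch} $(\bar cx,c,cx)\mapsto(x,c)$. The last is defined only on the four triples of the indicated form.

\begin{lemma}\label{lem:gates}
Each gate is computed by a sequence of $\In$ instructions followed by a sequence of $\Out$ instructions. On every input in its domain, all instructions are legal and the letters end in the order $123$.
\end{lemma}

\begin{proof}
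For the identity, use $\In(1,1)$ followed by $\Out(2,1)$. The following tables give the other two programs and the order of the letters after each instruction. The second row of each table shows the bit received or emitted.
\[
\begin{array}{c|ccccc}
\text{switch}&\In(2,2)&\In(1,1)&\Out(3,1)&\Out(3,2)&\Out(2,1)\\
(c,x)&c&x&cx&c&\bar cx\\\hline
(0,0)&123&123&123&123&123\\
(0,1)&123&213&213&213&123\\
(1,0)&132&132&132&123&123\\
(1,1)&132&312&132&123&123
\end{array}
\]
\[
\begin{array}{c|ccccc}
\text{inverse}&\In(2,2)&\In(1,1)&\In(1,2)&\Out(3,2)&\Out(2,1)\\
(c,x)&\bar cx&c&cx&x&c\\\hline
(0,0)&123&123&123&123&123\\
(0,1)&132&132&132&123&123\\
(1,0)&123&213&213&213&123\\
(1,1)&123&213&231&213&123
\end{array}
\]
Legality can be read from the tables.
\end{proof}

Four gates suffice to exchange two bits $x,y$ conditionally on a third bit $c$ (compare \cite{FT}). Apply a switch to $(c,x)$ and then a switch to $(c,y)$. Next, apply an inverse switch to $(\bar cx,c,cy)$ and then an inverse switch to $(\bar cy,c,cx)$. The bit $c$ is passed from each gate to the next, and the other two outputs are $\bar cx+cy$ and $\bar cy+cx$.

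\subsection{The Counter}

Take $k$ \dfn{cells}, where cell $j$ holds six bits $R_j,L_j,Z_j,Z_j',A_j,D_j$. Let $\Phi$ be the map that performs the following operations in every cell.
\begin{enumerate}[(1)]
\item If $Z_j=1$, exchange $R_j$ and $L_j$.
\item If $R_j=1$, exchange $Z_j$ and $Z_j'$.
\item If $A_j=1$, exchange $L_j$ and $D_j$.
\item Simultaneously move $R_j$ to $R_{j+1}$ and $L_j$ to $L_{j-1}$, where $R_{k+1}$ means $L_k$ and $L_0$ means $R_1$.
\end{enumerate}
For $\mathbf a\in\{0,1\}^k$, let $x_{\mathbf a}$ be the configuration in which $R_1=1$, $Z_j'=1$ and $A_j=a_j$ for all $j$, and all other bits are $0$.

\begin{lemma}\label{lem:period}
The orbit of $x_{\mathbf a}$ under $\Phi$ is periodic of size $3(2^k-1)+\sum_{j=1}^k2^{j-1}a_j$.
\end{lemma}

\begin{proof}
Exactly one of the bits $R_j,L_j,D_j$, over all $j$, is $1$ at any time; call it the signal. Say cell $j$ is at rest if $(Z_j,Z_j',D_j)=(0,1,0)$. Define $T_{k+1}=0$ and $T_j=2T_{j+1}+3+a_j$. We claim that if the signal is in $R_j$ and cells $j,\ldots,k$ are at rest, then the signal next moves into $L_{j-1}$ after $T_j$ steps, at which time these cells are at rest again. For $j=k+1$, this is to be read as the identification of $R_{k+1}$ with $L_k$.

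We use downward induction. In one step, the signal sets $Z_j=1$ and moves to $R_{j+1}$. It reaches $L_j$ after $T_{j+1}$ more steps. In the next step, it is transferred to $R_j$, resets $Z_j=0$, and moves to $R_{j+1}$. It again reaches $L_j$ after $T_{j+1}$ steps. It then moves to $L_{j-1}$ in $1+a_j$ steps, pausing in $D_j$ if $a_j=1$. This proves the claim. The orbit has size $T_1$, which is the stated number.
\end{proof}

\begin{example}
For $k=2$, the four choices of $\mathbf a$ give orbits of sizes $9,10,11,12$. In general, we get $2^k$ consecutive integers, so each $m\leq2^k$ divides one of them.
\end{example}

\subsection{Assembly}

\begin{proof}[Proof of \cref{prop:counter}]
We realize $\Phi$ as a circuit, place the circuit in a clock graph that does not depend on $\mathbf a$, and compare periods.

\smallskip\noindent\emph{The circuit.}
Implement each of the operations (1)--(3) with four gates. After padding with identity gates, each cell consists of $12$ layers, numbered $0,\ldots,11$, of at most $8$ gates each. Operation (4) tells us how to attach the outputs of layer $11$ to the inputs of layer $0$. Thus, every connection goes from layer $i$ of a cell $j$ to layer $i+1\pmod{12}$ of a cell $j'$ with $|j-j'|\leq1$.

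Place the gates of cell $j$, which we call \dfn{main gates}, at the \dfn{site} $2j$. Subdivide each connection with a new identity gate, called a \dfn{relay}. Place the relay at site $j+j'$ if $j\neq j'$ and at site $2j+1$ if $j=j'$. Each connection has now become two \dfn{wires}, and each wire joins a main gate and a relay at consecutive sites. There is an absolute constant $B$ such that each site has at most $B$ gates and meets at most $B$ wires.

\smallskip\noindent\emph{The clocks.}
Fix an odd constant $\mu\geq3B$, and let $M=12B\mu(\mu+2)$. The clocks, in order, are
\[P_2,\ Q_2,\ P_3,\ Q_3,\ \ldots,\ Q_{2k},\ P_{2k+1}.\]
The clock $P_s$ has size $\mu$ for even $s$ and size $\mu+2$ for odd $s$. Each gate at site $s$ is given three consecutive slots of $P_s$ and three letters to fill them. The clock $Q_s$ has size $2M$. Its slots form $M$ pairs, called \dfn{registers}, and register $t$ is active at the ticks congruent to $t$ modulo $M$.

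\smallskip\noindent\emph{The schedule.}
Divide time into \dfn{rounds} of $M$ ticks. Divide each round into six phases, and divide each phase into $2B$ intervals of $\mu(\mu+2)$ ticks. Assign a wire to phase $r$ if it is the $r$-th input of a main gate and to phase $3+r$ if it is the $r$-th output of a main gate. Greedily assign each wire to an interval in its phase so that wires meeting a common site receive different intervals.

A wire $e$ joins an instruction $\Out(u,h)$ of its source gate to an instruction $\In(u',h')$ of its target gate. Each of these instructions refers to two consecutive slots. The numbers $\mu$ and $\mu+2$ are odd and coprime. By the Chinese remainder theorem, the interval of $e$ contains a tick $t(e)$ at which both pairs of slots are active. They are also active at every tick congruent to $t(e)$ modulo $M$.

If $e$ joins sites $s$ and $s+1$, assign it the register $t(e)$ of $Q_s$, and call the two letters in that register $\alpha_e$ and $\beta_e$. Declare $\alpha_e$ to be a friend of the letter $u$ of the source gate, and declare $\beta_e$ to be a friend of the letter $u'$ of the target gate. There are no other friendships between different clocks. The register stores $0$ when its order is $(\alpha_e,\beta_e)$ and stores $1$ when its order is $(\beta_e,\alpha_e)$.

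\smallskip\noindent\emph{The comparisons.}
An unassigned register always misses. Consider the register of $e$, and let $(c,d)$ be the active pair with which it is compared.
\begin{itemize}
\item At the source, suppose the register stores $0$. The pairs collide if $c=u$ and miss otherwise. This executes $\Out(u,h)$ and stores the emitted bit.
\item At the target, suppose the register stores a bit that $\In(u',h')$ can legally receive. If the bit is $1$, then $c=u'$, and the pairs collide. If it is $0$, then $d\neq u'$, and the pairs miss. This executes $\In(u',h')$ and leaves the register storing $0$.
\end{itemize}
Comparisons in a tick are made from left to right. Therefore, a wire pointing to the right delivers its bit in the tick in which the bit is emitted. A wire pointing to the left first delivers the bit emitted one round earlier and then accepts a new bit. In both cases, the register stores $0$ whenever it is compared with its source.

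Each main gate thus runs its program once per round. Each relay receives a bit in the second half of a round and emits it in the first half of the next. Adding up the delays, we see that a bit emitted by a main gate of cell $j$ in round $\nu$ reaches a main gate of cell $j'$ in round $\nu+1$, $\nu+2$, or $\nu+3$ according as $j'=j+1$, $j'=j$, or $j'=j-1$. In all cases, the round of arrival $\nu'$ satisfies
\begin{equation}\label{eq:delay}
\nu'+j'=\nu+j+2.
\end{equation}

\smallskip\noindent\emph{The orbit.}
Fix $\mathbf a$, and consider the periodic sequence $(\Phi^\theta(x_{\mathbf a}))_{\theta\in\Z}$. In round $\nu\in\Z$, let each main gate in layer $i$ of cell $j$ handle the bits that it handles when $\Phi$ is applied to $\Phi^\theta(x_{\mathbf a})$, where
\[\theta=\left\lfloor\frac{\nu+j-2i}{24}\right\rfloor.\]
By \eqref{eq:delay}, the value of $\theta$ is preserved along connections from layer $i$ to layer $i+1$ for $i\leq10$, and it increases by $1$ along connections from layer $11$ to layer $0$. Hence, these assignments are consistent with all the wires, and every gate receives inputs in its domain.

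The assignments determine the order of the letters in every gate and register just before every tick $t$. Keeping unused letters in fixed slots, we obtain sorted words $w(t)$ for $t\in\Z$. By \cref{lem:gates} and the analysis above, tick $t$ involves only misses and collisions and sends $w(t)$ to $w(t+1)$. \cref{lem:tick} gives $\Pro^2(w(t))=w(t+1)$ and shows that $w(0)$ satisfies (ii) and (iii).

Let $Y$ be the period of $w(0)$. Then $w(t+24MY)=w(t)$ for all $t$. The bits received by the gates can be read from the words $w(t)$, since an $\In$ instruction moves letters exactly when it receives $1$. The inputs to layer $0$ therefore repeat after $24Y$ rounds, which means that $\Phi^Y(x_{\mathbf a})=x_{\mathbf a}$. By \cref{lem:period}, we can choose $\mathbf a$ so that $m$ divides the size of the orbit of $x_{\mathbf a}$. Then $m$ divides $Y$.
\end{proof}

\section{Posts}\label{sec:posts}

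This section concerns only the reflection edges of the random marked graph on $\Z$. Let $\rho=1-p$. The letters $c$ and $C$ denote positive constants that depend on $p$ and may change from line to line.

Let $\mathcal R_v^+$ be the event that every $u>v$ has a reflection neighbor in $[v,u)$, and let $\mathcal R_v^-$ be its mirror image. These events are independent, each has probability $\kappa$, and their intersection is the event that $v$ is a post. By the ergodic theorem, posts have density $\kappa^2$ almost surely.

The interval between two posts is an anchored word. The reflection graph on the interval between two consecutive posts, considered up to translation, is a \dfn{block}. A graph on $\{0,\ldots,\ell\}$ is a \dfn{possible block} if the word $0\,1\cdots\ell$ is anchored and no interior letter splits it into two anchored words that share that letter. Let $v_0<v_1<\cdots$ be the nonnegative posts, and let $\mathcal B_j$ be the block on $[v_{j-1},v_j]$.

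The next two lemmas are standard in the theory of random graph orders (see \cite{ABBJ} and \cite[Section~6]{FKMR}). We include proofs of the forms that we need.

\begin{lemma}\label{lem:iid}
The blocks $\mathcal B_1,\mathcal B_2,\ldots$ are independent and identically distributed, and they are independent of $v_0$. For a possible block $\mathcal B$ on $\{0,\ldots,\ell\}$, the probability that $\mathcal B_1=\mathcal B$ equals the probability that the reflection graph on $\{0,\ldots,\ell\}$ is $\mathcal B$.
\end{lemma}

\begin{proof}
The event $\{v_0=v\}$ is the intersection of $\mathcal R_v^+$ with an event $\mathcal A_v$ determined by the pairs in $(-\infty,v]$. Specify possible blocks on consecutive intervals running from $v$ to $v'$. Then $v_0=v$ and the first blocks are as specified if and only if $\mathcal A_v$ occurs, the reflection graphs on these intervals are as specified, and $\mathcal R_{v'}^+$ occurs. These conditions involve disjoint sets of pairs, and $\PP(\mathcal R_{v'}^+)=\PP(\mathcal R_v^+)$.
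\end{proof}

In particular, the periods $X_1,X_2,\ldots$ of the blocks are independent copies of the variable $X$ from \cref{sec:intro}.

\begin{lemma}\label{lem:gap}
The probability that a given interval of $\ell$ integers contains no post is at most $Ce^{-c\ell}$. Consequently, $v_0$ and the length of $\mathcal B_1$ have exponential tails.
\end{lemma}

\begin{proof}
Fix a large integer $r$. Choose $t=\lfloor\ell/(2r)\rfloor$ points $y_1,\ldots,y_t$ in the interval, spaced $2r$ apart. Call $y_j$ promising if the conditions defining a post at $y_j$ hold for all $u$ with $|u-y_j|\leq r$. These events are independent, and each has probability at least $\kappa^2$. So at least $\kappa^2t/2$ points are promising, except with probability $e^{-\kappa^2t/8}$.

Let $\xi_u$ be the distance from $u$ to its nearest reflection neighbor on the left. The $\xi_u$ are independent, and $\PP(\xi_u>d)=\rho^d$. Let $N_u$ be the number of $j$ with $r<u-y_j<\xi_u$. If $N_u\geq1$, then the farthest such point is at a distance $d>rN_u$ from $u$. Therefore,
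\[\EE e^{N_u}\leq1+\sum_{j:\,u-y_j>r}(e^{1/r}\rho)^{u-y_j},\qquad\text{so}\qquad\EE e^{\sum_uN_u}\leq\exp\Big(t\sum_{d>r}(e^{1/r}\rho)^d\Big).\]
Choose $r$ so that the last sum is at most $\kappa^2/16$. Then $\sum_uN_u<\kappa^2t/8$, except with probability $e^{-\kappa^2t/16}$.

Every promising point at which $\mathcal R^+$ fails is counted by some $N_u$. The symmetric estimate bounds the number at which $\mathcal R^-$ fails. Outside the three exceptional events, some promising point is a post. The claim about $\mathcal B_1$ follows by conditioning on the event that $0$ is a post, which has probability $\kappa^2$.
\end{proof}

For an interval $I$, let $e(I)$ be the number of orderings of $I$ in which the ends of every reflection edge appear in increasing order. An ordering with $j$ inversions has this property with probability $\rho^j$. Hence, as in \cite{ABBJ},
\begin{equation}\label{eq:extensions}
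\EE\,e(I)=\prod_{j=1}^{|I|}(1+\rho+\cdots+\rho^{j-1})\leq p^{-|I|}.
\end{equation}

\begin{lemma}\label{lem:X}
We have $\PP(X>x)\leq Cx^{-c}$ for all $x\geq1$ and $\pi_m\geq m^{-C}$ for all $m\geq2$.
\end{lemma}

\begin{proof}
If $0$ is a post and the next post is at most $\ell$, then $X\leq e([0,\ell])$. By \cref{lem:gap} and \eqref{eq:extensions},
\[\PP(X>x)\leq Ce^{-c\ell}+\kappa^{-2}p^{-\ell-1}/x.\]
Taking $\ell=\lfloor\log x/(2\log(1/p))\rfloor$ proves the first bound.

For the second, let $k=\lceil\log_2m\rceil$, and identify the letters of the word $w$ from \cref{prop:counter} with $1,\ldots,N$, in order. Require each prescribed pair to be a reflection edge exactly when its letters are strangers. Also require $0$ and $N+1$ to be reflection neighbors of all of $1,\ldots,N$. These $O(k)$ requirements hold with probability at least $m^{-C}$.

When they hold, the word $0\,1\cdots(N+1)$ is anchored. A letter that splits it into two anchored words would be a reflection neighbor of both letters beside it. There is no such letter, because each letter of $w$ is next to another letter of its clock. We therefore have a possible block, and its period is divisible by $m$. Now apply \cref{lem:iid}.
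\end{proof}

Let $Y_s=\log\lcm(X_1,\ldots,X_s)$. This is the sum of $\Lambda(m)$ over all $m$ that divide at least one of $X_1,\ldots,X_s$. Its mean is
\[f(s)=\sum_{m\geq2}\Lambda(m)\left(1-(1-\pi_m)^s\right).\]
We use this formula for all real $s\geq0$, so $F_p(n)=f(\kappa^2n)$.

\begin{proposition}\label{prop:lcm}
We have $s^c\leq f(s)\leq s^{1-c}$ for large $s$. If $s_n$ are random integers such that $s_n/n\to\kappa^2$ in probability, then $Y_{s_n}/F_p(n)\to1$ in probability.
\end{proposition}

\begin{proof}
Recall Chebyshev's estimate $\psi(x):=\sum_{m\leq x}\Lambda(m)\asymp x$. By \cref{lem:X}, we have $s\pi_m\geq1$ for $2\leq m\leq s^{1/C}$. Thus, $f(s)\geq(1-e^{-1})\psi(s^{1/C})$. In the other direction, $1-(1-\pi_m)^s\leq\min\{1,s\pi_m\}$ for $s\geq1$, so
\[f(s)\leq\psi(\sqrt s)+s\,\EE\big[\one_{X>\sqrt s}\log X\big].\]
The tail bound in \cref{lem:X} shows that this is at most $s^{1-c}$ for large $s$.

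Now let $s$ be an integer, and let $\Delta_j$ be the amount by which $Y_s$ decreases when $X_j$ is omitted. It is the sum of $\Lambda(m)$ over the $m$ that divide $X_j$ and none of the other variables. Hence, $0\leq\Delta_j\leq\log X_j$ and $\sum_j\Delta_j\leq Y_s$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} gives $\Var Y_s\leq\sum_j\EE\Delta_j^2$. For a sufficiently large constant $A$, it follows that
\[\Var Y_s\leq Af(s)\log s+s\,\EE\big[\one_{X>s^A}(\log X)^2\big]=O(f(s)\log s)=o(f(s)^2).\]
So $Y_s/f(s)\to1$ in probability.

Finally, $f$ is increasing and concave with $f(0)=0$. Therefore, $f((1+\delta)s)\leq(1+\delta)f(s)$ and $f((1-\delta)s)\geq(1-\delta)f(s)$ for $0<\delta<1$. Since $Y_s$ is monotone in $s$, the assertion about $s_n$ follows.
\end{proof}

\section{Typical Orbits}\label{sec:typical}

\cref{prop:lcm} proves the bounds on $F_p(n)$ in \cref{thm:typical}. For the remaining statements, the symmetries of the random graph and of the cycle allow us to take $V=\Z/n\Z$ and start from the state $(\id,0,1)$. Given the reflection edges, each other pair is independently a refraction edge with probability $q'=q/(1-p)$.

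\subsection{Few Refractions}

\begin{proof}[Proof of \cref{thm:typical}\,{\rm(a)} and {\rm(b)}]
Realize $G(n,p,q)$ as the restriction to $\{1,\ldots,n\}$ of the random marked graph on $\Z$. Let $h=\lceil A\log n\rceil$, where $A$ is a large constant. Call $v\in\Z/n\Z$ a \dfn{local post} if, for every $1\leq j\leq h$, the vertex $v+j$ has a reflection neighbor among $v,\ldots,v+j-1$ and the vertex $v-j$ has one among $v-j+1,\ldots,v$. Here, addition is modulo $n$.

Any $3h$ cyclically consecutive vertices induce a graph with the same distribution as an interval of $\Z$. By \cref{lem:gap}, the probability that $\ell\leq h$ given consecutive vertices include no local post is at most $Ce^{-c\ell}$. So w.h.p.\ consecutive local posts are at distance at most $h$, and they cut the cycle into anchored arcs. The same estimate shows that the length of the arc containing link $0$ is tight.

For $h<v\leq n-h$, the probability that $v$ is a local post but not a post is at most $2\sum_{j>h}\rho^j$. Thus, w.h.p.\ the two notions agree throughout this range. Let $\mathcal B_1,\ldots,\mathcal B_s$ be the blocks contained in $[0,n]$, so $s/n\to\kappa^2$ in probability. These blocks coincide with our arcs, except for blocks and arcs of total length $O(h)$ near $0$ and $n$. A word of length $\ell$ has period at most $\ell!$. If $L^*$ denotes the least common multiple of the periods of all arcs, then w.h.p.
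\begin{equation}\label{eq:Lstar}
\log L^*=Y_s+O((\log n)^2).
\end{equation}
\cref{lem:iid,lem:gap} and the law of large numbers give two further facts w.h.p.
\begin{enumerate}[(1)]
\item The sum of the cubes of the sizes of the arcs is at most $Cn$.
\item At least $cn$ arcs have four vertices, with the middle two not forming a reflection edge.
\end{enumerate}

Condition on the reflection edges, and assume that $nq$ is bounded. By (1), the expected total size of the arcs containing a refraction edge is at most $Cnq'=O(1)$. Hence, the quantity $K$ in \cref{lem:formula} is tight. The quantity $L$ in that lemma satisfies $L^*/K\leq L\leq L^*$.

If $\OO$ does not wind, then $|\OO|\leq2nK$. If it winds, then $1\leq|d|\leq2K$, so
\[\log|\OO|=\log L^*+O(\log(nK)).\]
By \eqref{eq:Lstar} and \cref{prop:lcm}, the right-hand side divided by $F_p(n)$ tends to $1$ in probability.

It remains to estimate the probability of winding. By (1), the conditional probability that no arc contains a refraction edge is at least $(1-q')^{Cn}$. In that case, the stone never turns around, so $\OO$ winds. This probability tends to $1$ if $nq\to0$, which proves (a), and it is bounded away from $0$ if $nq\to\lambda$. By (2), the conditional probability that some arc is a wall is at least $1-(1-q')^{cn}$. In that case, $\OO$ does not wind. This probability is also bounded away from $0$ if $nq\to\lambda>0$, which proves (b).
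\end{proof}

\subsection{Many Refractions}

The rule defining $\Theta$ also makes sense for the random marked graph on $\Z$, with positions indexed by $\Z$. Let $\OO_\Z$ be the orbit of $x=(\id,0,1)$. The posts cut the line into anchored arcs, so they never move.

For the rest of this section, we realize $G(n,p,q)$ on $n$ consecutive integers centered at $0$. If the stone in $\OO_\Z$ always stays within distance $n/3$ of $0$ and $n$ is large, then $|\OO|=|\OO_\Z|$.

\begin{proof}[Proof of \cref{thm:typical}\,{\rm(d)}]
Here, constants may also depend on $q$. Each of the blocks $\mathcal B_j$ is independently a wall with a fixed positive probability. For a small constant $\delta>0$, the following two events fail with probability exponentially small in $\ell$: one of the first $\lfloor\delta\ell\rfloor$ blocks is a wall, and $v_{\lfloor\delta\ell\rfloor}\leq\ell$. The second estimate uses \cref{lem:iid,lem:gap}.

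By translation and reflection, except with probability $Ce^{-c\ell}$, both $[1,\ell]$ and $[-\ell,0]$ contain walls. In that case, the stone is confined to $[-\ell,\ell]$, and $|\OO_\Z|\leq4\ell\,e([-\ell,\ell])$. It follows that $|\OO|=|\OO_\Z|$ w.h.p. Moreover, \eqref{eq:extensions} gives
\[\PP(|\OO_\Z|>y)\leq Ce^{-c\ell}+4\ell p^{-2\ell-1}/y.\]
Taking $\ell$ to be about a small multiple of $\log y$ completes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:typical}\,{\rm(c)}]
Let $U$ and $U'$ be the numbers of steps before the first refraction when we start from $x$ and from $\iota(x)=(\id,-1,-1)$, respectively. Until the first refraction, each step inspects a pair containing a vertex not seen before. The first trajectory uses pairs in $[0,\infty)$, and the second uses pairs in $(-\infty,0]$. Thus, $U$ and $U'$ are independent, with $\PP(U\geq t)=\PP(U'\geq t)=(1-q)^t$. The pair $(qU,qU')$ converges in distribution to a pair of independent exponential variables of mean $1$.

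Fix $A>0$. By \cref{lem:gap}, w.h.p.\ all blocks meeting $[-A/q,A/q]$ have length $O(\log(1/q))$. The expected number of these whose vertices span two or more refraction edges is then $O(q\log^4(1/q))=o(1)$. Similarly, w.h.p.\ the block $\mathcal B^0$ containing link $0$ spans no refraction edge. Assume that these events hold and that $U,U'<A/q-1$. The latter assumption fails with probability at most $2e^{-A}+o(1)$.

Let $\mathcal B^+$ and $\mathcal B^-$ be the blocks containing links $U$ and $-U'-1$. They lie on opposite sides of $\mathcal B^0$, and each spans exactly one refraction edge. Let $v$ be the right endpoint of $\mathcal B^0$. Cut the orbit into right and left \dfn{excursions} at the times when the stone crosses $v$. An excursion reads and changes only the positions on its own side of $v$.

During the first right excursion, the stone advances to link $U$ and refracts. One end of the refraction edge of $\mathcal B^+$ is then in position $U+1$, behind the retreating stone. So the stone leaves $\mathcal B^+$ on the left without refracting again. It crosses the intermediate blocks in reverse, inspecting the same pairs and undoing its earlier toggles. This excursion takes $2U+O(\log(1/q))$ steps. It changes only $\mathcal B^+$, and it does change $\mathcal B^+$, since position $U+1$ has a new occupant. By \eqref{eq:reversal}, the second right excursion is the first one run backward, so it restores $\mathcal B^+$.

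The first left excursion undoes the toggles at links $0,\ldots,v-1$ and then follows the trajectory of $\iota(x)$. By the same argument, it takes $2U'+O(\log(1/q))$ steps and changes $\mathcal B^-$, and the second left excursion undoes it. The orbit therefore consists of exactly two excursions on each side, and
\[|\OO_\Z|=4(U+U')+O(\log(1/q)).\]
The stone stays within distance $O(1/q)=o(n)$ of $0$, so $|\OO|=|\OO_\Z|$. Letting $A\to\infty$, we conclude that $q|\OO|/4$ converges in distribution to the sum of two independent exponential variables of mean $1$. This is the stated law.
\end{proof}

\section{Large Orbits}\label{sec:large}

We use the theorem of Chv\'atal and Erd\H{o}s \cite{CE} that if the vertex connectivity of a graph exceeds its independence number, then any two vertices are joined by a Hamiltonian path.

\begin{proof}[Proof of \cref{thm:large}]
Add two letters $x$ and $y$ to the clock graph in \cref{prop:counter}. Prescribe that $x$ is a stranger to all of $\CC_1$ and that $y$ is a stranger to all of $\CC_J$. Each letter lies in at most $\Delta$ prescribed pairs, where $\Delta\geq2$ is an absolute constant. Let $\delta=\frac12\min\{p,1-p-q\}^\Delta$. By Chernoff's inequality and union bounds, $G(n,p,q)$ has the following properties w.h.p.
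\begin{enumerate}[(1)]
\item Given at most $\Delta$ vertices, and given a choice of ``reflection edge'' or ``non-edge'' for each, at least $\delta n$ other vertices are joined to them in the chosen ways.
\item The graph of reflection edges has independence number $\alpha=O(\log n)$.
\end{enumerate}

To prove (a), take $k=\lfloor c'n\rfloor$, where $c'>0$ is small enough that there are at most $\delta n/2$ letters. Using (1), embed the letters one at a time so that prescribed strangers become reflection edges and prescribed friends become non-edges.

Delete the embedded letters other than $x$ and $y$. Any two remaining vertices have at least $\delta n/2$ remaining common reflection neighbors. The remaining reflection graph therefore has connectivity at least $\delta n/2>\alpha$, so it has a Hamiltonian path from $y$ to $x$.

Given $m\leq2^k$, let $w$ be the word from \cref{prop:counter}. Arrange the vertices clockwise in the order $x,w,y$, followed by the interior of the Hamiltonian path. Start the stone on the link after $x$, facing clockwise. By parts (ii) and (iii) of the proposition, the stone never inspects a refraction edge, and each revolution applies $\Pro$ to $w$ and fixes all other vertices. The size of this orbit is $n$ times the period of $w$, so it is divisible by $mn$.

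To prove (b), fix an orbit, and lift the positions of the vertices to integers $z_v$, initially in $\{1,\ldots,n\}$. Whenever two vertices are exchanged, add $1$ to the lift of the one moving clockwise and subtract $1$ from the lift of the other. The sum of the lifts is constant.

Let $\{u,v\}$ be a reflection edge with $z_u<z_v$ initially. The difference $z_v-z_u$ changes by at most $1$ in each step and is never divisible by $n$. Hence, we always have
\begin{equation}\label{eq:lifts}
0<z_v-z_u<n.
\end{equation}
By (1), the reflection graph has diameter at most $2$. Every lift therefore stays within $2n$ of the mean $(n+1)/2$, and the vector $(\lceil z_v/n\rceil)_{v\in V}$ takes at most $5^n$ values.

By \eqref{eq:lifts}, this vector determines which end of each reflection edge has the smaller position in $\{1,\ldots,n\}$. In other words, it determines an acyclic orientation of the reflection graph of which the labeling is a linear extension. Such an orientation has at most $\alpha^n$ linear extensions, since the vertices available at each stage of building one form an independent set. The orbit thus has size at most $2n(5\alpha)^n=e^{O(n\log\log n)}$.

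Finally, the order of $\Theta$ lies between $\exp(\psi(e^{cn}))$ and $\exp(\psi(e^{Cn\log\log n}))$, and $\psi(t)\asymp t$.
\end{proof}

\section{Other Directions}\label{sec:conclusion}

\subsection{Exponents}
Our bounds on $F_p(n)$ use two different exponents, and the one supplied by our counters is very small.

\begin{question}
Does $\log F_p(n)/\log n$ converge? If so, does the limit tend to $1$ as $p\to0$?
\end{question}

In \cref{thm:large}, it would be interesting to decide whether the factor $\log\log n$ is necessary.

\subsection{Sparse Graphs}
Our arguments take $p$ to be fixed. Posts disappear once $p$ is smaller than a constant multiple of $1/\log n$ \cite{BB}. At the other extreme, when $p=\lambda/n$ with $\lambda<1$ and $q=0$, a typical vertex lies in a tree component, and the formula of \cite{Defant} is the relevant one. We do not know the typical orbit size between these regimes.

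\begin{question}
For $\lambda>1$, does a random labeling of $G(n,\lambda/n,0)$ lie in an orbit of superpolynomial size with probability bounded away from $0$?
\end{question}

\subsection{Refractions Only}
Posts and walls both require reflection edges, so \cref{thm:typical} says nothing about the case $p=0$ studied by Defant and Liu \cite{DL}.

\begin{question}
Fix $q\in(0,1)$. In the random marked graph on $\Z$ with $p=0$, is $\OO_\Z$ infinite with positive probability?
\end{question}

A negative answer would imply that almost all refraction trajectories of $G(n,0,q)$ are contractible.

\begin{thebibliography}{99}

\bibitem{ADS} A. Adams, C. Defant, and J. Striker, Toric promotion with reflections and refractions. arXiv:2404.03649.

\bibitem{ABBJ} N. Alon, B. Bollob\'as, G. Brightwell, and S. Janson, Linear extensions of a random partial order. \emph{Ann. Appl. Probab.} \textbf{4} (1994), 108--123.

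\bibitem{BE} A. Barak and P. Erd\H{o}s, On the maximal number of strongly independent vertices in a random acyclic directed graph. \emph{SIAM J. Algebraic Discrete Methods} \textbf{5} (1984), 508--514.

\bibitem{BB} B. Bollob\'as and G. Brightwell, The structure of random graph orders. \emph{SIAM J. Discrete Math.} \textbf{10} (1997), 318--335.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits. \emph{Discrete Math.} \textbf{2} (1972), 111--113.

\bibitem{Defant} C. Defant, Toric promotion. \emph{Proc. Amer. Math. Soc.} \textbf{151} (2023), 45--57.

\bibitem{DK} C. Defant and N. Kravitz, Friends and strangers walking on graphs. \emph{Comb. Theory} \textbf{1} (2021).

\bibitem{DL} C. Defant and D. Liu, Homology in combinatorial refraction billiards. arXiv:2502.06013.

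\bibitem{DMT} C. Defant, R. Madhukara, and H. Thomas, Permutoric promotion: gliding globs, sliding stones, and colliding coins. arXiv:2305.19961.

\bibitem{DHHL} E. D. Demaine, R. A. Hearn, D. Hendrickson, and J. Lynch, PSPACE-completeness of reversible deterministic systems. arXiv:2207.07229.

\bibitem{DFK} D. Denisov, S. Foss, and T. Konstantopoulos, Limit theorems for a random directed slab graph. arXiv:1005.4806.

\bibitem{Eppstein} D. Eppstein, The complexity of iterated reversible computation. arXiv:2112.11607.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, On some problems of a statistical group-theory. I. \emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} \textbf{4} (1965), 175--186.

\bibitem{FKMR} S. Foss, T. Konstantopoulos, B. Mallein, and S. Ramassamy, Last passage percolation and limit theorems in Barak--Erd\H{o}s directed random graphs and related models. arXiv:2312.02884.

\bibitem{FT} E. Fredkin and T. Toffoli, Conservative logic. \emph{Internat. J. Theoret. Phys.} \textbf{21} (1982), 219--253.

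\bibitem{Seekamp} K. Seekamp, Orbits of toric promotion on bridge sums. arXiv:2512.00692.

\bibitem{Stanley} R. P. Stanley, Promotion and evacuation. \emph{Electron. J. Combin.} \textbf{16}(2) (2009), R9.

\end{thebibliography}

\end{document}
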